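\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{mainq}[mainthm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[$q$-deformed quadratic irrationals]{Periodic Hankel determinants\\ for $q$-deformed quadratic irrationals}
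\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be a real number with a purely periodic continued fraction, let $a$ be its integer part, and let $X(q)$ be its $q$-deformation, as defined by S.~Morier-Genoud and V.~Ovsienko. When $x$ is a metallic number, $X$ solves an equation $qX^2+BX=1$, and G.-N.~Han and E.~Pedon proved that its first shifted Hankel sequences are periodic. We study this property for arbitrary $x$ and obtain the following results:
\begin{enumerate}
\item Periodicity holds as soon as $qX^2+BX=A$ with polynomials $A,B$ and $A\equiv1$ modulo $q^2-q+1$. A period is explicit, and the bounded sequences are exactly those with shift at most $a+2$.
\item This condition is also necessary for a single Hankel sequence to be bounded, provided $a$ is large in terms of the other partial quotients.
\item For every $x$, either the first $a+3$ sequences are all periodic or every sequence is unbounded. The second case occurs for almost all $x$.
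\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Hankel determinants} of a power series $X(q)=\sum_{i\ge0}f_iq^i$ are the numbers
\[
\De_j^{(\ell)}:=\det(f_{\ell+i+m})_{i,m=0}^{j-1},\qquad \ell,j\ge0,
\]
where $\De_0^{(\ell)}=1$. We write $\De^{(\ell)}$ for the sequence obtained by fixing the \emph{shift} $\ell$. It is the unshifted Hankel sequence of $X^{(\ell)}:=\sum_{i\ge0}f_{i+\ell}q^i$.

S.~Morier-Genoud and V.~Ovsienko \cite{MGO20,MGO22} attach to each positive real number $x$ a series $[x]_q\in\Z[[q]]$. For the metallic number $\phi_n=[n,n,n,\dots]$, this series $\Phi_n$ satisfies
\begin{equation}\label{metal}
q\,\Phi_n^2+\bigl((1+q^n)(1-q)-q[n]_q\bigr)\Phi_n=1,\qquad [n]_q:=1+q+\dots+q^{n-1}.
\end{equation}
G.-N.~Han and E.~Pedon \cite{HP25} computed the Hankel continued fraction, or $H$-fraction, of $\Phi_n$ and found it to be periodic. They deduced that for $0\le\ell\le n+1$ the sequences $\De^{(\ell)}$ are $2n(n+1)$-periodic up to sign, take values in $\{-1,0,1\}$, are signed translates of one another and satisfy a Gale-Robinson recurrence. This had been conjectured in \cite{OP25} and proved there for $n\le2$. Periodicity was extended to $\ell=n+2$ in \cite{HP26}. Han and L.~Yang \cite{HY26} gave a second proof of that case and showed that $\De^{(n+3)}$ is unbounded for $n\ge2$.

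These proofs rest on explicit $H$-fractions, which are specific to metallic numbers. In this article we identify the cause of the periodicity and study how far it extends among quadratic irrationals.

Let us fix the notation. Throughout,
\[
x=[\overline{a_1,\dots,a_{2k}}],\qquad a:=a_1,\qquad N:=a_1+\dots+a_{2k}
\]
is a number with a purely periodic continued fraction, the period being written with even length. We set $X:=[x]_q$, and $\De^{(\ell)}_j$ always refers to $X$. The series $X$ is the fixed point in $\Z[[q]]$ of the linear-fractional transformation
\begin{equation}\label{defW}
W:=R^{a_1}L^{a_2}\cdots R^{a_{2k-1}}L^{a_{2k}},\qquad R:=\mat q101,\quad L:=\mat q0q1 .
\end{equation}
Put $Q:=q^2-q+1$. We call $x$ \emph{quasi-metallic} if
\begin{equation}\label{quasi}
qX^2+BX=A\quad\text{with}\quad A,B\in\Z[q]\quad\text{and}\quad A\equiv1\pmod Q .
\end{equation}
By \eqref{metal}, metallic numbers satisfy this with $A=1$. The class is much larger. For instance, it contains
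\begin{equation}\label{family}
[\overline{a,b}]\quad\text{whenever}\quad b\mid a\quad\text{and}\quad a\equiv b\not\equiv0\pmod 6,
\end{equation}
and Proposition~\ref{examples} gives two other families with two parameters.

\begin{mainthm}[Periodicity]\label{A}
Suppose that $x$ is quasi-metallic and let
\[
\rho:=\lcm(2a+2,\,N).
\]
\begin{enumerate}
\item For $0\le\ell\le a+2$, the $H$-fraction of $X^{(\ell)}$ is ultimately periodic, $\De^{(\ell)}_\rho=\pm1$, and
\[
\De^{(\ell)}_{j+\rho}=\De^{(\ell)}_\rho\,\De^{(\ell)}_j\quad\text{for all }j\ge0.
\]
\item For every $\ell\ge a+3$, the sequence $\De^{(\ell)}$ is unbounded.
\end{enumerate}
\end{mainthm}

For $x=\phi_n$ we get $\rho=\lcm(2n+2,2n)=2n(n+1)$, which explains the period found in \cite{HP25}. In that special case, part~(2) is the unboundedness predicted in Conjecture~E of \cite{HP25}.

Since $[x-m]_q=X^{(m)}$ for $0\le m\le a$, the theorem also applies to some square roots. The numbers $3+\sqrt{14}=[\overline{6,1,2,1}]$ and $4+\sqrt{20}=[\overline{8,2}]$ are quasi-metallic. Hence the Hankel sequences of $[\sqrt{14}]_q$ are $70$-periodic up to sign for the shifts $0,\dots,5$, those of $[\sqrt{20}]_q$ are $90$-periodic up to sign for the shifts $0,\dots,6$, and all their other Hankel sequences are unbounded.

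The relations between different shifts extend as follows.

\begin{mainthm}[Contiguity relations]\label{B}
Suppose that $x$ is quasi-metallic. Let $s,d\ge0$ be integers such that $2a+2$ divides $s$ and $N$ divides $s-d$. Then, for $0\le\ell\le a+1-d$,
\[
\De^{(\ell+d)}_j=\pm\De^{(\ell)}_{j+s}\quad\text{for all }j\ge0,
\]
with a sign independent of $j$.
\end{mainthm}

In contrast, the restriction of the values to $\{-1,0,1\}$ does not extend. It fails for $x=(11+\sqrt{133})/2$ and $\ell=3$; see Example~\ref{two}.

We turn to an arbitrary $x$. The next result shows that one bounded sequence is enough to force periodicity.

\begin{mainthm}[Dichotomy]\label{C}
The following properties are equivalent:
\begin{enumerate}
\item $\De^{(\ell)}$ is bounded for at least one $\ell\ge0$;
\item the sequences $\De^{(0)},\dots,\De^{(a+2)}$ are all periodic;
\item the centralizer of $W$ in $\mathrm{GL}_2(\Z[q^{\pm1}])$, an abelian group of rank $2$ or $3$, has rank $3$.
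\end{enumerate}
They are invariant under cyclic permutations of $(a_1,\dots,a_{2k})$.
\end{mainthm}

We say that $x$ is \emph{Hankel-periodic} when these properties hold. Our last two theorems limit the set of such numbers. The first one is a converse to Theorem~\ref{A}, valid for periods of any length and shape.

\begin{mainthm}[Converse]\label{D}
Fix $a_2,\dots,a_{2k}$. For all sufficiently large $a$, the number $[\overline{a,a_2,\dots,a_{2k}}]$ is Hankel-periodic if and only if it is quasi-metallic. If this happens for infinitely many $a$, then the denominator of $[0,a_2,\dots,a_{2k}]_q$ is a product of distinct cyclotomic polynomials, all different from $Q$.
\end{mainthm}

Thus, for each $b$ and all large $a$, the conditions in \eqref{family} are necessary and sufficient for $[\overline{a,b}]$ to have a bounded Hankel sequence. Rational numbers with a cyclotomic $q$-denominator are the \emph{Kronecker fractions} of Evans, Veselov and Winn \cite{EVW24}.

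\begin{mainthm}[The generic case]\label{E}
Among the $2^{N-2}$ periods $(a_1,\dots,a_{2k})$ of sum $N$, with $k$ arbitrary, the proportion for which $x$ is Hankel-periodic tends to $0$ as $N\to\infty$.
\end{mainthm}

These results do not amount to a complete classification, because the threshold in Theorem~\ref{D} depends on $a_2,\dots,a_{2k}$. We have not been able to settle the following.

\begin{mainq}
Is every Hankel-periodic number quasi-metallic, up to a cyclic permutation of its period?
\end{mainq}

Let us comment on the methods. The link between periodic continued fractions and units of quadratic function fields goes back to Abel; see \cite{AR80}. Here an eigenvalue of $W$ always provides one unit besides $q$, and the issue is whether there is another. We construct it by squaring an element whose norm is ramified, as is done for number fields of Richaud-Degert type \cite{Deg58}. To rule it out we study the logarithm of its modulus, a Green function of the kind used in Pad\'e approximation \cite{Sta97}. No computer calculation is needed.

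\medbreak\noindent\textbf{Organization of the paper.}
Section~\ref{s2} collects facts on $q$-numbers and on continued fractions. In Section~\ref{s3} we show how a unit acts on Hankel determinants and construct the extra unit of a quasi-metallic number, which gives periodicity and Theorem~\ref{B}. In Section~\ref{s4} we go back from a bounded sequence to a unit and complete the proofs of Theorems~\ref{A} and~\ref{C}. Theorems~\ref{D} and~\ref{E} are proved in Sections~\ref{s5} and~\ref{s6}.

\section{Background material}\label{s2}

From now on $z:=1/q$ and $\zeta:=e^{i\pi/3}$, a root of $Q$. We abbreviate $[n]_q$ to $[n]$.

\subsection{The quadratic field of a $q$-number}

Write $W=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ and $T:=\alpha+\delta$. We have $\det W=q^N$ and
\begin{equation}\label{fix}
\gamma X^2+(\delta-\alpha)X-\beta=0.
\end{equation}
The discriminant $T^2-4q^N$ is not a square, since $T(1)\ge3$. So $K:=\Q(q,X)$ is a quadratic extension of $\Q(q)$. We denote by $y'$ the conjugate of $y\in K$.

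Starting from
\begin{equation}\label{RL}
R^aL^b=\mat{q^{a+b}+q[a][b]}{[a]}{q[b]}{1},
\end{equation}
an induction on $k$ gives the extreme terms of the entries of $W$. At $q=0$, both $\alpha$ and $\gamma$ are $q+O(q^2)$, and $\beta(0)=\delta(0)=1$. The polynomials $\alpha,\beta,\gamma$ are monic, with
\[
\alpha=q^N+kq^{N-1}+\cdots,\qquad \deg\beta=N-a_{2k}-1,\qquad\deg\gamma=N-a,
\]
and $\deg\delta\le N-a-a_{2k}$. Iterating $Y\mapsto(\beta-\gamma Y^2)/(\delta-\alpha)$ yields one root of \eqref{fix} in $\Z[[q]]$ and one in $\Z[[z]]$. As the product of the roots is $-\beta/\gamma$, the roots are
\begin{align*}
X&=1+\cdots,& X'&=-q^{-1}+\cdots&&\text{in }\Z(\!(q)\!),\\
X_+&=z^{-a}+\cdots,& X_-&=-z^{a_{2k}+1}+\cdots&&\text{in }\Z(\!(z)\!).
\end{align*}
Every $y\in K^*$ thus has four expansions $y,y',y_+,y_-$, and we set
\[
v(y):=(\ord_qy,\ \ord_qy',\ \ord_zy_+,\ \ord_zy_-)\in\Z^4 .
\]
Two elements will be used constantly:
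\[
\lambda:=\gamma X+\delta\qquad\text{and}\qquad Z:=1+(q-1)X .
\]
The first is an eigenvalue of $W$, so $\lambda+\lambda'=T$ and $\lambda\lambda'=q^N$. Since $W$ begins with $R^aL$, we have $X=[a]+O(q^{a+1})$. It follows that
\begin{equation}\label{val}
v(q)=(1,1,-1,-1),\quad v(\lambda)=(0,N,-N,0),\quad v(Z)=(a,-1,-a-1,0),
\end{equation}
and that all these expansions have leading coefficient $1$. Moreover,
\begin{equation}\label{first}
1/\lambda_-=1+kz+O(z^2),\qquad Z_-=1-z^{a_{2k}}+\cdots .
\end{equation}

Let $\cM:=\Z[q^{\pm1}]+\Z[q^{\pm1}]X$. We call $\eps\in K^*$ a \emph{unit} if $\eps\cM=\cM$. The matrices over $\Q(q)$ that commute with $W$ are those with eigenvector $(X,1)^{\mathsf T}$. Taking the eigenvalue identifies the centralizer in Theorem~\ref{C} with the group of units. In particular, $q$ and $\lambda$ are units.

A unit $\eps$ has its trace in $\Z[q^{\pm1}]$ and its norm in $\pm q^{\Z}$, so the coordinates of $v(\eps)$ add up to zero. Its four expansions have leading coefficient $\pm1$, because $\eps^{\pm1}\in\cM$. If $v(\eps)=0$, then its trace and norm are constant, and $\eps=\pm1$. The group of units therefore has rank $2$ or $3$. By \eqref{val}, the rank is $3$ exactly when there is a unit with
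\[
v(\eps)=(s,-s,0,0),\qquad s>0,\qquad \eps\eps'=1 ,
\]
the last condition being obtained by squaring if necessary. We call it a \emph{Pell unit of degree $s$}.

\subsection{A symmetry}

The change of variable from $X$ to $Z$ has matrix $\Pi:=\left(\begin{smallmatrix}q-1&1\\0&1\end{smallmatrix}\right)$, and
\begin{equation}\label{conj}
\Pi R\Pi^{-1}=\mat q001,\qquad \Pi L\Pi^{-1}=\frac1{q-1}\mat{q^2}{-Q}{q}{-1}.
\end{equation}
Both matrices satisfy $qU(1/q)=J^{-1}U(q)J$ with $J:=\left(\begin{smallmatrix}0&Q\\q&0\end{smallmatrix}\right)$. This is a form of the symmetry studied in \cite{Jou25}. Let $V$ be a product of $n$ letters $R,L$, with lower left entry $\gamma$. Multiplying the relations shows that the trace of $V$ is palindromic of degree $n$, as proved in \cite{LMG21}, and that
\begin{equation}\label{shape}
\Pi V\Pi^{-1}=\frac1{q-1}\mat{\mu}{-Q\gamma^*}{\gamma}{-\nu},\qquad\gamma^*(q):=q^n\gamma(1/q),
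\end{equation}
for some $\mu,\nu\in\Z[q]$.

\subsection{Continued fractions and Hankel determinants}\label{cf}

Fix $\ell\ge0$ and expand
\[
F_\ell:=qX^{(\ell)}
\]
as a regular continued fraction with partial quotients in $\Q[z]$. Let $P_i/E_i$ be its convergents, with $E_i$ monic of degree $s_i$, and write
\[
r_i:=E_iF_\ell-P_i=h_i\,q^{s_{i+1}}+\cdots,\qquad h_i\ne0 .
\]
We recall the following classical facts; see \cite[Theorem~2.1]{Han16} and \cite[\S2.2]{HP25} for the translation into $H$-fractions.
\begin{itemize}
\item $\De^{(\ell)}_j\ne0$ exactly when $j$ is one of the $s_i$, and
\begin{equation}\label{han}
\De^{(\ell)}_{s_{i+1}}=\pm h_i^{\,s_{i+1}-s_i}\,\De^{(\ell)}_{s_i}.
\end{equation}
\item An irreducible fraction $P/E$ with $EF_\ell-P=O(q^{\deg E+1})$ is a convergent. By Cramer's rule, the coefficients of $\De^{(\ell)}_{s_i}E_i$ are, up to sign, minors of order $s_i$ of $(f_{\ell+m+n})_{m,n=0}^{s_i}$.
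\item We have $E_{i+1}r_i-E_ir_{i+1}=h_i$ and
\begin{equation}\label{rec}
r_{i+1}=b_ir_i-\frac{h_i}{h_{i-1}}\,r_{i-1},
\end{equation}
where the monic polynomial $b_i\in\Q[z]$ is the polynomial part of $h_ir_{i-1}/(h_{i-1}r_i)$. So each ratio $r_i/r_{i-1}$ determines the next one.
\item The terms of the $H$-fraction of $X^{(\ell)}$ are read off from the $b_i$ and the $h_i/h_{i-1}$. It is therefore ultimately periodic if two of the ratios $r_i/r_{i-1}$ coincide.
\end{itemize}

\section{Units and periodicity}\label{s3}

\subsection{The action of a unit on Hankel determinants}

For $F\in q\Z[[q]]$, let $H_j(F)$ be the unshifted Hankel determinant of order $j$ of $F/q$. The next lemma is a version of \cite[Lemma~2.2]{Han16} which performs many steps at once.

\begin{lem}\label{transfer}
Let $F,G\in q\Z[[q]]$ and $\eps\in\Z(\!(q)\!)$. Suppose that
\[
\eps=EF-P,\qquad \eps G=\tilde EF-\tilde P,\qquad E\tilde P-\tilde EP=\kappa\in\{\pm1\},
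\]
where $E,P,\tilde E,\tilde P\in\Z[z]$ and $\tilde E$ is monic of degree $s\ge\deg E$. Then $H_s(F)=\pm1$ and $H_{s+j}(F)=\kappa^jH_s(F)H_j(G)$ for all $j\ge0$.
\end{lem}

\begin{proof}
For $U,V\in\Z[z]$ let $\langle U,V\rangle$ be the coefficient of $q$ in $UVF$. Then $H_j(F)$ is the Gram determinant of any family of monic polynomials of degrees $0,\dots,j-1$.

We have $\eps(\tilde E-EG)=\kappa$, so $\eps=O(q^s)$. Let $G_i$ be the part of $z^iG$ that lies in $q\Z[[q]]$, and set
\[
U_i:=z^i\tilde E-E\,(z^iG-G_i).
\]
This is a monic polynomial in $z$ of degree $s+i$. It satisfies
\[
U_iF\equiv\eps G_i\pmod{\Z[z]},\qquad \eps U_i=\kappa z^i+\eps EG_i=\kappa z^i+O(q).
\]
As $\eps G_i=O(q^{s+1})$, the first relation shows that $U_i$ is orthogonal to $1,\dots,z^{s-1}$. The two relations together show that $\langle U_i,U_m\rangle$ is the coefficient of $q$ in $\kappa z^{i+m}G$. The Gram matrix of $1,\dots,z^{s-1},U_0,\dots,U_{j-1}$ is thus block diagonal, and the formula follows.

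Suppose that a prime $p$ divides $H_s(F)$. Then there are $U,V\in\mathbb F_p[z]$ with $U\ne0$, $\deg U<s$ and $UF-V=O(q^{s+1})$. The polynomial $U\tilde P-V\tilde E=\tilde E(UF-V)-U\eps G$ is $O(q)$, hence zero. But $\tilde E$ and $\tilde P$ are coprime modulo $p$, so $\tilde E$ divides $U$, which is impossible.
\end{proof}

We apply the lemma to the modules
\[
\cM_\ell:=\Z[z]+\Z[z]F_\ell=\Z[z]+\Z[z]\,z^{\ell-1}X .
\]
For $y=P+EX\in\cM$ we have $\ord_z(y_+-y_-)=\ord_zE-a$. If $\ord_zE\ge\ell-1$, then $EX_-=O(z)$. Therefore
\begin{equation}\label{Ml}
\cM_\ell=\{y\in\cM:\ \ord_zy_-\ge0,\ \ \ord_z(y_+-y_-)\ge\ell-a-1\}.
\end{equation}

\begin{prop}\label{action}
Let $\eps$ be a unit with $v(\eps)=(s,d-s,-d,0)$ and $\eps\eps'=\kappa q^d$, where $s,d\ge0$. Suppose that $0\le\ell\le a+1-d$, or that $\ell=a+2$ and $\eps$ is a Pell unit. Then $\De^{(\ell)}_s=\pm1$ and
\[
\De^{(\ell)}_{j+s}=\kappa^j\,\De^{(\ell)}_s\,\De^{(\ell+d)}_j\quad\text{for all }j\ge0 .
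\]
\end{prop}

\begin{proof}
We first check that $\eps\cM_{\ell+d}=\cM_\ell$. For shifts up to $a+1$, the second condition in \eqref{Ml} may be replaced by $\ord_zy_+\ge\ell-a-1$, and the claim is clear. If $\eps$ is a Pell unit, the constant terms of $\eps_+$ and $\eps_-$ are signs with product $1$. They are equal, so $\eps^{\pm1}$ preserves $\cM_{a+2}$.

Put $F=F_\ell$ and $G=F_{\ell+d}$, and write $\eps=EF-P$ and $\eps G=\tilde EF-\tilde P$ over $\Z[z]$. Combining these equations with their conjugates gives
\[
E\tilde P-\tilde EP=\eps\eps'\,\frac{G-G'}{F-F'}=\kappa,\qquad E=\frac{\eps-\eps'}{F-F'},\qquad \tilde E=\frac{\eps G-\eps'G'}{F-F'} .
\]
Now $F-F'=q^{-\ell}+\cdots$ and $G'=-q^{-\ell-d}+\cdots$. Hence $\deg E\le s$ and $\tilde E=\pm z^s+\cdots$. Lemma~\ref{transfer} applies to $\eps$ or to $-\eps$.
\end{proof}

\subsection{The extra unit}

In all cases $qX^2+BX=A$ holds with
\[
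A:=-qXX'=q\beta/\gamma,\qquad B:=-q(X+X')=q(\delta-\alpha)/\gamma .
\]
These are rational functions belonging to $\Z[[q]]$. They are polynomials exactly when $W$ is a scalar matrix modulo $\gamma/q$.

\begin{lem}\label{key}
If $A$ and $B$ are polynomials, then $ZZ'=q^{a-1}Q$ and $Z+Z'\equiv1-A\pmod Q$ in $\Z[q^{\pm1}]$. If $x$ is quasi-metallic, then
\[
\eta:=q^2Z^2/Q
\]
is a unit, with $v(\eta)=(2a+2,\,0,\,-2a-2,\,0)$ and $\eta\eta'=q^{2a+2}$.
\end{lem}

\begin{proof}
The norm $ZZ'=1-(q-1)B/q-(q-1)^2A/q$ is a Laurent polynomial with value $1$ at $q=1$. By \eqref{val}, its lowest term is $q^{a-1}$ and its highest term is $q^{a+1}$. So it equals $q^{a-1}Q$. Next,
\[
Z+Z'=1+ZZ'+(q-1)^2A/q,\qquad\text{and}\qquad (q-1)^2/q\equiv-1\pmod Q .
\]
Here $\cM$ is a ring stable under conjugation. If $A\equiv1\pmod Q$, then $Z^2=(Z+Z')Z-ZZ'$ lies in $Q\cM$, so $\eta\in\cM$. Its norm is $q^{2a+2}$, so it is invertible in $\cM$. The value of $v(\eta)$ comes from \eqref{val}.
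\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} and of the periodicity of $\De^{(\ell)}$ in Theorem~\ref{A}]
The unit $\eta^{s/(2a+2)}\lambda^{(d-s)/N}$ has orders $(s,d-s,-d,0)$ and norm $q^d$. Proposition~\ref{action} gives Theorem~\ref{B}. For $s=\rho$ and $d=0$ we obtain the Pell unit
\begin{equation}\label{omega}
\omega:=\eta^{\rho/(2a+2)}\lambda^{-\rho/N},
\end{equation}
to which Proposition~\ref{action} applies for all $\ell\le a+2$.
\end{proof}

\begin{rem}
For $x=\phi_n$, the series $X$ is itself a unit. Then $q^{n+1}X/\lambda$ has orders $(n+1,-n,-1,0)$ and norm $-q$. Proposition~\ref{action} gives $\De^{(\ell+1)}_j=\pm(-1)^j\De^{(\ell)}_{j+n+1}$ for $0\le\ell\le n$, which is Theorem~D of \cite{HP25} up to the constant sign.
\end{rem}

\subsection{Examples}

\begin{prop}\label{examples}
\begin{enumerate}
\item $[\overline{a,b}]$ is quasi-metallic if and only if $a=b$ or the conditions in \eqref{family} hold.
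\item $[\overline{a,1,b,1}]$ is quasi-metallic if $b+2\mid a+2$, $6\mid a+b-2$ and $6\nmid b+2$.
\item $[\overline{a,b,1,b}]$ is quasi-metallic if $b$ is odd, $b\mid a+1$, $b+2\mid a-1$ and $6\mid a+1-2b$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{RL}, $A=[a]/[b]$ and $B=(1-q^{a+b})/[b]-q[a]$. These are polynomials exactly when $b\mid a$. In that case $A-1=q^b+q^{2b}+\dots+q^{a-b}$, which vanishes at $\zeta$ exactly when $a=b$ or $\zeta^{a-b}=1\ne\zeta^b$.

(2), (3) We compute
\[
LR^bL=\mat{q^2[b+1]}{q[b]}{q[b+2]}{[b+1]},\qquad L^bRL^b=\mat{q^{b+1}[b+1]}{q^b}{q[b][b+2]}{[b+1]} .
\]
The first matrix is $-q^{-1}R^2$ modulo $[b+2]$. The second is $R$ modulo $[b]$ and $-q^{-1}R^{-1}$ modulo $[b+2]$, and these two moduli are coprime for odd $b$. Since $R^m$ is the identity modulo $[n]$ when $n\mid m$, the matrix $W$ is scalar modulo $\gamma/q$ in both cases. So $A$ and $B$ are polynomials.

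We also have $\gamma(\zeta)\ne0$ and $(q-1)^2(T^2-4q^N)=\gamma^2(Z-Z')^2$. By Lemma~\ref{key}, $A(\zeta)=1$ if and only if $W(\zeta)$ has a double eigenvalue. At $q=\zeta$ the matrices \eqref{conj} are lower triangular, with diagonals $(\zeta,1)$ and $(1,\zeta)$. The condition is therefore that $6$ divides $a_1-a_2+a_3-a_4$.
\end{proof}

\begin{ex}\label{two}
Take $x=[\overline{11,3,1,3}]=(11+\sqrt{133})/2$, for which $\rho=72$. Since $\gamma X'+\delta=O(q^{18})$,
\[
X'=-\frac{[4]}{q[3][5]}+O(q^{17})=-q^{-1}+1-q^2+2q^3+\cdots .
\]
The element $y:=z^2X+z^3-z^2+1$ forms with $1$ a basis of $\cM_3$, and $y=q^{-3}+\cdots$, $y'=2q+\cdots$. Hence $\omega y=EF_3-P$ with $E,P$ coprime, $\omega y=q^{69}+\cdots$ and $E=-2z^{68}+\cdots$. So $P/E$ is a convergent, and \eqref{han} gives
\[
\De^{(3)}_{68}=\pm2\,\De^{(3)}_{69}\ne0 .
\]
\end{ex}

\section{Bounded Hankel sequences}\label{s4}

\subsection{From a bounded sequence to a unit}

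\begin{prop}\label{bounded}
Let $x$ be arbitrary and suppose that $\De^{(\ell)}$ is bounded. Then the $H$-fraction of $X^{(\ell)}$ is ultimately periodic and $\cM_\ell$ contains a Pell unit.
\end{prop}

\begin{proof}
We use the notation of \S\ref{cf}, with $F=F_\ell$. For large $n$, the polynomial $C:=z^n\gamma\in\Z[z]$ is monic, and $C(F+F')$ and $CFF'$ belong to $\Z[z]$. Then $D:=C^2(F-F')^2$ is a monic polynomial of degree $2e$, where $e:=\deg C+\ell$. Define
\[
u_i:=-\frac{C\,r_ir_i'}{h_i},\qquad w_i:=-\frac{C\,(r_ir'_{i+1}+r_i'r_{i+1})}{h_i} .
\]
Since $r_i'=-z^{s_i+\ell}+\cdots$, these are monic polynomials in $z$, of degrees $e-(s_{i+1}-s_i)$ and $e$. In particular $s_{i+1}-s_i\le e$. From $r_i'r_{i+1}-r_ir_{i+1}'=h_i(F-F')$ and \eqref{rec} we get
\begin{gather}
w_i+w_{i-1}=2b_iu_i,\qquad w_i^2=D+4\frac{h_{i+1}}{h_i}u_iu_{i+1},\label{uw}\\
\frac{r_{i+1}}{r_i}=\frac{w_i-C(F-F')}{2u_i}.\label{ratio}
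\end{gather}

The $\De^{(\ell)}_j$ are bounded integers. So $h_i$ takes finitely many values by \eqref{han}, and the coefficients of all $E_i,P_i,r_i,u_i,w_i$ have a common denominator. Let us show that those of $u_i$ and $w_i$ are also bounded.

Let $m_i$ be the maximum of $1$ and of the moduli of the roots of $w_i$. The $f_n$ grow at most exponentially and $s_i\le ei$, so Hadamard's inequality gives $\log m_i=O(i^2)$. By the first identity in \eqref{uw}, the roots of $u_i$ are $O(\max(m_{i-1},m_i))$. We evaluate the second identity at a largest root of $w_i$. Since $\deg(u_iu_{i+1})\le2e-2$, we obtain
\[
\log m_i\le c+\Bigl(1-\frac1e\Bigr)\log\max(m_{i-1},m_i,m_{i+1})
\]
with $c$ independent of $i$. Iterating this inequality $\lfloor i/2\rfloor$ times yields
\[
\log m_i\le ce+(1-1/e)^{\lfloor i/2\rfloor}\,O(i^2).
\]
Thus $m_i$ is bounded, and the triple $(h_i,u_i,w_i)$ takes finitely many values.

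Choose $i<j$ with equal triples. By \eqref{ratio}, $r_{i+1}/r_i=r_{j+1}/r_j$, so the $H$-fraction is ultimately periodic. Let $\eps:=r_j/r_i$. It has norm $1$, and $\eps=q^s+\cdots$ with $s>0$. The series $\eps^nr_i=r_{i+n(j-i)}$, $n\ge0$, have a common denominator. The ring $\Z(\!(q)\!)$ is Noetherian and integrally closed, so it contains $\eps$, and then also $\eps'=1/\eps$.

Both $(r_i,r_{i+1})$ and $(r_j,r_{j+1})$ are bases of $\Q\cM_\ell$ over $\Q[z]$, so $\eps\,\Q\cM_\ell=\Q\cM_\ell$. As $F-F'$ is invertible in $\Z(\!(q)\!)$, an element $y$ of $\Q\cM_\ell$ lies in $\cM_\ell$ exactly when $y,y'\in\Z(\!(q)\!)$. Hence $\eps\cM_\ell=\cM_\ell$. It follows that $\eps$ is a unit, that it lies in $\cM_\ell$, and that its trace is in $\Z[z]$. The last fact and $\eps\eps'=1$ give $\ord_z\eps_\pm=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}

Proposition~\ref{bounded} shows that (1) implies (3), Proposition~\ref{action} shows that (3) implies (2), and (2) obviously implies (1).

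The rank of the centralizer is unchanged by conjugation in $\mathrm{GL}_2(\Z[q^{\pm1}])$, hence by cyclic permutations of the letters of $W$. It is also unchanged when the letters $R$ and $L$ are exchanged, because the resulting word is the conjugate of $q^NW(1/q)$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. These operations produce all cyclic permutations of the period. \qed

\subsection{End of the proof of Theorem~\ref{A}}

The assertion on $H$-fractions now follows from Proposition~\ref{bounded}. To prove (2), suppose that $\De^{(\ell)}$ is bounded for some $\ell\ge a+3$, and let $\eps\in\cM_\ell$ be a Pell unit, of degree $s$. By \eqref{Ml}, $\eps_+-\eps_-=O(z^2)$, so $\eps_-^2=1+O(z^2)$. Comparing orders gives $\eps^\rho=\pm\omega^s$, with $\omega$ as in \eqref{omega}. Thus $\omega_-$ has no linear term. On the other hand \eqref{first} gives $\eta_-=1\pm z+O(z^2)$, and so
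\[
\omega_-=1+\rho\Bigl(\frac kN\pm\frac1{2a+2}\Bigr)z+O(z^2).
\]
It remains to see that $N<k(2a+2)$. Setting $q=1$ in \eqref{fix} gives $x^2+B(1)x=A(1)$, so $x$ is an algebraic integer. Each complete quotient $y$ of $x$ has the same discriminant as $x$ and satisfies $-1<y'<0$. Therefore $y<y-y'\le x-x'<a+2$. So every $a_i$ is at most $a+1$, and $a_1=a$. \qed

\section{The case of a large partial quotient}\label{s5}

In this section $V:=L^{a_2}R^{a_3}\cdots L^{a_{2k}}$ is fixed, has $n$ letters, and $W=R^aV$. The matrices $V$ and $W$ have the same entry $\gamma$. With the notation of \eqref{shape}, put
\[
\Gamma:=Q\gamma\gamma^*,\qquad S_a:=\nu+q^a\mu .
\]
The determinant of \eqref{shape} and the fixed point equation read
\begin{equation}\label{eqZ}
\Gamma-\mu\nu=(q-1)^2q^n,\qquad \gamma Z^2-S_aZ+q^aQ\gamma^*=0 .
\end{equation}
The nonzero roots of $\Gamma$ are algebraic units different from $1$. By \eqref{eqZ}, $\mu\nu$ does not vanish at any of them. Let $\cC$ be the compact Riemann surface of $K$. It is a double cover of the $q$-sphere, whose branch points in $\C^*$ are the zeros of odd order of $S_a^2-4q^a\Gamma$.

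\subsection{Branch points}

\begin{lem}\label{branch}
Let $I$ be a compact subset of the unit circle on which $(q-1)\mu\nu\Gamma$ does not vanish. There are constants $0<c<C$ with the following property. For all large $a$ and all $q_0\in I$, there is a branch point within distance $C/a$ of $q_0$ whose distance to every other branch point exceeds $c/a$.
\end{lem}

\begin{proof}
Set $q=q_0e^{w/a}$ and $y=q_0^a$. Uniformly for $q_0\in I$ and bounded $w$,
\[
S_a^2-4q^a\Gamma=\bigl(\nu(q_0)+\mu(q_0)ye^w\bigr)^2-4\Gamma(q_0)ye^w+O(1/a).
\]
The main term is a quadratic polynomial in $ye^w$. Its extreme coefficients are nonzero, and its discriminant is $16\Gamma(q_0)(q_0-1)^2q_0^n\ne0$ by \eqref{eqZ}. So it has a simple zero as a function of $w$. The parameters $(q_0,y)$ range over a compact set, and Rouch\'e's theorem concludes.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}

Let $\psi:=Z/Z'$ and
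\[
\Psi:=\psi+\psi^{-1}+2=\frac{S_a^2}{q^a\Gamma}.
\]
The main step is the following.

\begin{prop}\label{nopole}
If $a$ is large and $x$ is Hankel-periodic, then $\Psi$ has no pole in $\C^*$.
\end{prop}

\begin{proof}
Suppose the contrary for infinitely many $a$. After passing to a subsequence, the poles $q_1,\dots,q_r\in\C^*$ and their orders $e_1,\dots,e_r$ do not depend on $a$. Write $\Psi\sim c_i(q-q_i)^{-e_i}$ near $q_i$. We estimate $\sum_i\log|c_i|$ in two incompatible ways.

\smallbreak\noindent\textbf{(A) A harmonic function.}
The group of units has rank $3$, and $v(\psi)=(a+1)(1,-1,-1,1)$. So there are an integer $m\ge1$ and a unit $\eps$ of norm $1$ with $v(\psi^m\eps)=0$. The function
\[
g:=\log|\psi|+\tfrac1m\log|\eps|
\]
is harmonic on $\cC$ except above the $q_i$, and it changes sign when the sheets are exchanged. Hence $G:=|g|$ is a function on the sphere, continuous and subharmonic away from the $q_i$.

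Above $q_i$, the function $\psi$ has a pole at one point $p_i$ and a zero at the other point. Thus, near $q_i$,
\[
G=-e_i\log|q-q_i|+d_i+o(1),\qquad d_i:=\log|c_i|+\tfrac1m\log|\eps(p_i)| .
\]
Each $\eps(p_i)$ is an algebraic unit, because $q_i$ is one and $\eps$ has norm $1$ and trace in $\Z[q^{\pm1}]$. The set of the $p_i$ is stable under Galois conjugation over $\Q$. Therefore $\prod_i\eps(p_i)=\pm1$, and
\begin{equation}\label{robin}
\sum_id_i=\sum_i\log|c_i| .
\end{equation}

\smallbreak\noindent\textbf{(B) An upper bound.}
Let $I$ be a finite union of nondegenerate closed arcs satisfying the hypothesis of Lemma~\ref{branch}. Let $g_I(\cdot,q_i)$ be the Green function of its complement in the sphere, with pole $q_i$; see \cite{Ran95}. It extends continuously by zero on $I$. The maximum principle gives
\begin{equation}\label{maxp}
G\le\max_IG+\sum_ie_i\,g_I(\cdot,q_i).
\end{equation}
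Consequently the maximum $M_a$ of $G$ on the $2C/a$-neighbourhood of $I$ satisfies $M_a\le\max_IG+o(1)$ as $a\to\infty$.

Let $q_0\in I$ be a point where $\max_IG$ is attained, and let $q_*$ be the branch point given by Lemma~\ref{branch}. The part of $\cC$ above $|q-q_*|\le c/a$ is a disc with coordinate $\sqrt{q-q_*}$. On this disc $g$ is harmonic, is bounded by $M_a$, and vanishes at the centre. By the Schwarz lemma for harmonic functions, $G\le M_a/2$ for $|q-q_*|\le c/(16a)$. The mean value inequality on the disc $|q-q_0|\le2C/a$ now gives
\[
\max_IG\le\Bigl(1-\frac12\Bigl(\frac c{32C}\Bigr)^2\Bigr)M_a .
\]
It follows that $\max_IG\to0$.

Near $q_i$ we have $g_I(q,q_i)=-\log|q-q_i|-\log\operatorname{cap}(I_i)+o(1)$, where $I_i$ is the image of $I$ under $q\mapsto1/(q-q_i)$ and $\operatorname{cap}$ is the logarithmic capacity. So \eqref{robin} and \eqref{maxp} yield
\begin{equation}\label{upper}
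\limsup_{a\to\infty}\sum_i\log|c_i|\le-\sum_ie_i\log\operatorname{cap}(I_i)+\sum_{i\ne j}e_j\,g_I(q_i,q_j)<+\infty .
\end{equation}
No term on the right increases when $I$ is enlarged.

\smallbreak\noindent\textbf{(C) The contradiction.}
We have $c_i=q_i^{-a}\sigma_i^2/\tau_i$, where $\sigma_i$ and $\tau_i$ are the first nonzero Taylor coefficients of $S_a$ and $\Gamma$ at $q_i$.

Suppose first that some $q_i$ lies on the unit circle. When $I$ is enlarged towards $q_i$, the set $I_i$ contains arbitrarily long segments, so its capacity tends to infinity. By \eqref{upper}, $\prod_i|c_i|\to0$. But $\prod_iq_i=\pm1$, the product $\prod_i\sigma_i$ is a nonzero rational integer, and the $\tau_i$ do not depend on $a$. This is a contradiction.

Suppose now that no $q_i$ lies on the unit circle. Since $\mu(q_i)\nu(q_i)\ne0$, we have $|S_a(q_i)|^2/|q_i|^a\to\infty$. So every $|c_i|$ tends to infinity, which contradicts \eqref{upper}.
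\end{proof}

We can now prove Theorem~\ref{D}. Quasi-metallic numbers are Hankel-periodic by Theorem~\ref{A}. Conversely, let $x$ be Hankel-periodic with $a$ large. By Proposition~\ref{nopole}, $\Gamma$ divides $S_a^2$ in $\Q[q^{\pm1}]$. For large $a$, $S_a$ does not vanish at any nonzero root of $\Gamma$ off the unit circle. So all nonzero roots of $\gamma$ lie on the unit circle, and $\gamma^*/\gamma$ is a monomial. It follows that $Q\gamma^2$ divides $S_a^2$, and hence that $Q\gamma$ divides $S_a$.

By \eqref{eqZ}, $ZZ'$ and $Z+Z'$ are then Laurent polynomials, and $Q$ divides $Z+Z'$. Thus $A$ and $B$ have no pole in $\C^*\setminus\{1\}$. They have none at $1$ since $\gamma(1)\ne0$, and they belong to $\Z[[q]]$. So $A,B\in\Z[q]$, and Lemma~\ref{key} shows that $A\equiv1\pmod Q$.

Finally, suppose that two values $a<\tilde a$ give quasi-metallic numbers. By Lemma~\ref{key}, $Q\gamma$ divides $S_a$ and $S_{\tilde a}$ in $\Q[q^{\pm1}]$. It is coprime to $\mu$, so it divides $q^{\tilde a-a}-1$. The denominator of $[0,a_2,\dots,a_{2k}]_q$ is $\gamma/q$, and the last assertion follows. \qed

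\section{The generic case}\label{s6}

Let $q=e^{i\theta}$ and $u:=q+1/q$. For any word $W$ of length $N$, the function $t(\theta):=e^{-iN\theta/2}\,T(e^{i\theta})$ is real, because $T$ is palindromic. We call \emph{gaps} the arcs where $|t|>2$ and \emph{bands} the arcs where $|t|<2$. Set
\[
\chi_W(\theta):=\frac2N\log\bigl(\text{spectral radius of }W(e^{i\theta})\bigr).
\]
This function is positive on the gaps and zero elsewhere. On the bands we write $t=2\cos\varphi$ and define the measure $\varpi_W:=\frac2N|d\varphi|$. As $t^2$ takes each value at most $2N$ times, $\varpi_W$ has mass at most $2\pi$. Both $\chi_W$ and $\varpi_W$ are invariant under $\theta\mapsto-\theta$.

\subsection{An inequality for Hankel-periodic numbers}

\begin{prop}\label{energy}
Suppose that $x$ is Hankel-periodic. There are a real number $c$ and a continuous function $G\ge0$ of $u\in[-2,2]$ with the following properties:
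\begin{enumerate}
\item $\displaystyle\int_{\mathrm{gaps}}(\chi_W-c)^2\,d\theta\le2\int G\,d\varpi_W$.
\item If the bands occupy a fraction at most $\kappa<1$ of an interval of values of $u$, then $\cosh G\le(1+\kappa)/(1-\kappa)$ on that interval.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cC$ be the Riemann surface of $K$, that is, of the curve $\lambda^2-T\lambda+q^N=0$. It has the involution $\sigma(q,\lambda):=(1/q,\,q^{-N}\lambda)$, which exchanges the first two coordinates of $v$ with the last two. Let $\eps$ be a Pell unit of degree $s$, and set
\[
\Lambda:=\frac1N\log\Bigl|\frac\lambda{\lambda'}\Bigr|,\qquad g:=\frac1s\log\Bigl|\frac{\eps\circ\sigma}{\eps}\Bigr|,\qquad h:=-\frac2s\log|\eps| .
\]
These functions change sign when the sheets are exchanged. By \eqref{val}, $h-\Lambda-g$ is harmonic on all of $\cC$, so $h=\Lambda+g$. On the unit circle $|\Lambda|=\chi_W$, and we take $G:=|g|$.

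(1) Let $\tau$ be the composition of $\sigma$ with complex conjugation. Then $\Lambda\circ\tau=\Lambda$ and $g\circ\tau=-g$. Above the unit circle, $\tau$ fixes $q$ and conjugates $e^{-iN\theta/2}\lambda$. It therefore fixes the points above the gaps and exchanges the two points above a point of a band. With $\partial_n$ the normal derivative, this gives
\[
g=\partial_n\Lambda=0\ \text{ above the gaps},\qquad \Lambda=\partial_ng=0\ \text{ above the bands}.
\]
Let $\cC^+$ be the part of $\cC$ above $|q|\ge1$, with outward normal. There $h$ is harmonic, and the only singularities of $\Lambda$ are logarithmic poles at the two points above $\infty$. At these points $h$ vanishes, since $\eps_+$ and $\eps_-$ have constant term $\pm1$. Green's formulas give
\begin{align*}
0&=\int_{\partial\cC^+}(h\,\partial_n\Lambda-\Lambda\,\partial_nh)=\int_{\mathrm{bands}}g\,\partial_n\Lambda-\int_{\mathrm{gaps}}\Lambda\,\partial_ng,\\
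\iint_{\cC^+}|\nabla h|^2&=\int_{\partial\cC^+}h\,\partial_nh=\int_{\mathrm{bands}}g\,\partial_n\Lambda+\int_{\mathrm{gaps}}\Lambda\,\partial_ng,
\end{align*}
where the integrals run over both sheets. By the Cauchy-Riemann equations, $|\partial_n\Lambda|\,d\theta=d\varpi_W$ on the bands. Hence the function $w:=|h|$ of $q$ satisfies
\[
\iint_{|q|>1}|\nabla w|^2\le2\int G\,d\varpi_W .
\]
By Dirichlet's principle and a Fourier expansion, the left side is at least $\int_0^{2\pi}(w-c)^2d\theta$, where $c$ is the mean of $w$ on the circle. On the gaps $w=\chi_W$, and (1) follows.

(2) The function $p:=\eps/(\eps\circ\sigma)+(\eps\circ\sigma)/\eps$ is invariant under $\sigma$ and under the exchange of sheets. Its only poles are above $0$ and $\infty$ and have order $s$. So $p$ is a real polynomial of degree $s$ in $u$. For $u\in[-2,2]$ we have $\max(2,|p|)=2\cosh(sG)$, and $|p|\le2$ on the gaps. The Remez inequality \cite[Theorem~5.1.1]{BE95} states that a polynomial of degree $s$ which is bounded by $2$ outside a fraction $\kappa$ of an interval is bounded by $2\cosh\bigl(s\operatorname{arcosh}\frac{1+\kappa}{1-\kappa}\bigr)$ on the whole interval. This is (2).
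\end{proof}

\subsection{Random words}

We use two results on products of independent random matrices with a common finitely supported law. By Furstenberg's theorem \cite{Fur63}, the Lyapunov exponent is positive if the support generates a subgroup of $\mathrm{SL}_2(\R)$ which is unbounded and preserves no finite set of lines. By a theorem of Aoun and Sert \cite{AS21}, $\frac1N$ times the logarithm of the spectral radius of a product of $N$ factors tends almost surely to the Lyapunov exponent.

\begin{lem}\label{random}
Let $W$ be chosen uniformly among the $2^N$ words of length $N$. There is a positive function $\chi$ on $(0,\pi/3)$, tending to $0$ at $\pi/3$, such that for every $\delta>0$ both
\[
\int_0^{\pi/3}|\chi_W-\chi|\,d\theta\qquad\text{and}\qquad\varpi_W\bigl(\{u\le1-\delta\}\bigr)
\]
tend to $0$ in probability as $N\to\infty$.
\end{lem}

\begin{proof}
Let $0<\theta\le\pi$, $\theta\ne\pi/3$. By \eqref{conj}, the pair $(q^{-1/2}R,\,q^{-1/2}L)$ is conjugate to
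\[
\hat R=\mat{e^{i\theta/2}}00{e^{-i\theta/2}},\qquad \hat L=\frac1{2i\sin(\theta/2)}\mat{q}{\sqrt{1-u}}{\sqrt{1-u}}{-1/q}.
\]
These matrices have no common eigenvector. They lie in $\mathrm{SU}(1,1)\simeq\mathrm{SL}_2(\R)$ if $u>1$ and in $\mathrm{SU}(2)$ if $u<1$. This is the unitarity of the Burau representation, due to Squier \cite{Squ84}.

Let $u>1$. The matrix $\hat R\hat L$ has trace $u+1>2$, so the group is unbounded, and a finite invariant set of lines has at most two elements. Each of them would be fixed by $\hat R^2$ and $\hat L^2$, hence by $\hat R$ and $\hat L$, which is impossible. So the Lyapunov exponent is positive, and we let $\chi(\theta)$ be twice this exponent. It tends to $0$ as $\theta\to\pi/3$, because $\|\hat R\|=1$ and $\|\hat L\|\to1$. For each $\theta$, $\chi_W(\theta)\to\chi(\theta)$ in probability. The functions $\chi_W$ are uniformly bounded, so the first assertion follows by dominated convergence.

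Let $u\le1-\delta$ and write $\hat W=w_1\cdots w_N$ with $w_j\in\{\hat R,\hat L\}$. A dot denotes $d/d\theta$. Since $\hat W$ is unitary, $|\dot\varphi|$ is at most the norm of
\[
\dot{\hat W}\hat W^{-1}=\sum_{j=1}^N\Ad(w_1\cdots w_{j-1})\,(\dot w_jw_j^{-1})\in\mathfrak{su}(2).
\]
Let $\mathcal A:=\frac12(\Ad\hat R+\Ad\hat L)$. For $i<j$, the expected scalar product of the terms $i$ and $j$ is $\langle\xi,\mathcal A^{j-i-1}\tilde\xi\rangle$, where $\xi=\mathbb E(w_1^{-1}\dot w_1)$ and $\tilde\xi=\mathbb E(\dot w_1w_1^{-1})$. The contraction $\mathcal A$ has no nonzero fixed vector, since such a vector would commute with both $\hat R$ and $\hat L$. So $1-\mathcal A$ is invertible and the sums $\sum_{m<n}\mathcal A^m$ are bounded, uniformly for $u\le1-\delta$. Hence $\mathbb E\|\dot{\hat W}\|^2=O(N)$, and the expectation of $\varpi_W(\{u\le1-\delta\})$ is $O(N^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{E}}

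The periods of sum $N$ correspond to the words that begin with $R$ and end with $L$, which form a quarter of all words. Suppose that the theorem is false. By Lemma~\ref{random} and a diagonal argument, there is a sequence of Hankel-periodic numbers along which $\chi_W\to\chi$ in $L^1(0,\pi/3)$ and $\varpi_W(\{u\le1-\delta\})\to0$ for every $\delta>0$.

Since $\chi>0$, the length of the bands inside $1\le u\le2$ tends to $0$. We apply Proposition~\ref{energy}(2) twice. On $[-2,2]$ it shows that $G$ is eventually bounded by an absolute constant. On $[1-\delta,2]$, for small $\delta$, it shows that eventually $G=O(\sqrt\delta)$. Therefore $\limsup\int G\,d\varpi_W=O(\sqrt\delta)$ for all small $\delta$, that is, $\int G\,d\varpi_W\to0$.

By Proposition~\ref{energy}(1), there are constants $c_W$ such that $\chi_W-c_W\to0$ in measure on $(0,\pi/3)$. So $\chi$ is constant almost everywhere. This is impossible, since $\chi$ is positive and tends to $0$ at $\pi/3$. \qed

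\end{document}
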